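\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Totally asymmetric SICs in almost every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A SIC is a tight system of $d^2$ equiangular lines in a $d$-dimensional Hermitian space.
Iverson and Mixon built SICs over finite fields from modular Hadamard matrices, and they conjectured that SICs with no symmetry at all occur in infinitely many dimensions.
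We determine, up to finitely many exceptions in each characteristic, the dimensions that their construction reaches.
In every such large dimension $d$, we produce $2^{\Omega(d^2)}$ inequivalent totally asymmetric SICs.
Consequently, almost every dimension admits a totally asymmetric SIC over some finite field.
We also prove Kuperberg's $p$-modular Hadamard conjecture and the conjecture of Iverson and Mixon on SICs of Paley type.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $p>0$ that contains no square root of $-1$, so that $p\equiv3\bmod4$, and put $L=K(\mathrm{i})$ with $\mathrm{i}^2=-1$.
The example to keep in mind is $K=\F_p$ and $L=\F_{p^2}$.
A bar denotes the nontrivial $K$-automorphism of $L$, and $L^d$ carries the Hermitian form $(x,y)=x^*y=\sum_i\overline{x_i}y_i$.
We write $[d]=\{1,\ldots,d\}$, $e_i$ for a standard basis vector, $\one$ and $J$ for all-ones vectors and matrices, and $\circ$ for the entrywise product.
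A \textit{sign matrix} has all entries $\pm1$.
A $d\times d$ sign matrix $H$ is \textit{modular Hadamard} if $HH^\top\equiv dI\bmod p$; when $p\nmid d$, this is equivalent to $H^\top H\equiv dI\bmod p$.

\begin{definition}
Let $a,b,c\in K$ with $a^2\neq b$.
An \textbf{$(a,b,c)$-SIC} in $L^d$ is a spanning tuple of $d^2$ vectors $x_i$ such that
\begin{itemize}
\item[(a)] $(x_i,x_i)=a$ for every $i$,
\item[(b)] $(x_i,x_j)(x_j,x_i)=b$ whenever $i\neq j$, and
\item[(c)] $\sum_ix_ix_i^*=cI$.
\end{itemize}
\end{definition}

Over $\mathbb{C}$, Zauner~\cite{Zauner} predicted that SICs exist in every dimension.
Radchenko and Wheeler~\cite{RW} recently announced a proof that builds on work of Appleby, Flammia, and Kopp~\cite{AFK}.
A complex SIC yields SICs of the same dimension over infinitely many finite fields~\cite{GIJM}, but those fields depend on the dimension.
Direct constructions over finite fields appear in~\cite{GIJM,IKM}.
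All of these examples come from orbits of Weyl--Heisenberg groups.

Iverson and Mixon~\cite{IM} found the first SICs of another kind.
Their main theorem turns a modular Hadamard matrix of order $d\equiv8\bmod p$ into a SIC in $L^d$.
Assuming a conjecture of Kuperberg~\cite{Kuperberg}, they showed that it applies to almost every $d$ for some $p$.
By computer, they also found two SICs in $\F_{49}^{36}$ that are \textit{totally asymmetric}, that is, whose weak automorphism groups are trivial.
They conjectured that this happens in infinitely many dimensions.

In this paper, we strengthen their theorem to an unconditional one that delivers total asymmetry.
Section~2 states the result, shows that its congruence conditions are necessary for SICs of this shape, and proves Kuperberg's conjecture.
Section~3 computes automorphism groups and completes the proof.
Section~4 treats the Paley matrices and lists what remains open.

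\section{A prolific construction}

Our main result is the following; equivalence is understood in the weak sense of Definition~\ref{def:equiv}.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property.
Suppose $d\geq p^C$ and
\begin{equation}
\label{eq:admissible}
d\equiv8\bmod p,\qquad\text{with $d$ even or $p\equiv7\bmod8$.}
\end{equation}
Then $L^d$ contains at least $2^{d^2/p^C}$ pairwise inequivalent totally asymmetric $(12,16,96)$-SICs.
\end{theorem}

Our vectors have the shape used by Iverson and Mixon, which goes back to Hoggar~\cite{Hoggar} and to Jedwab and Wiebe~\cite{JW}.

\begin{proposition}[Theorem~2 in~\cite{IM}]
\label{prop:IM}
Let $H$ be a modular Hadamard matrix of order $d\equiv8\bmod p$ with columns $h_j$, and put $z=-2(1+\mathrm{i})$.
Then the vectors
\begin{equation}
\label{eq:shape}
x_{ij}=h_j\circ(\one+ze_i)=h_j+zH_{ij}e_i,\qquad i,j\in[d],
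\end{equation}
form a $(12,16,96)$-SIC, which we denote by $x(H)$.
\end{proposition}

There are only $2^{d^2}$ sign matrices of order $d$.
For fixed $p$, the count in Theorem~\ref{thm:main} is therefore optimal for this construction, up to the constant in the exponent.
Moreover, \eqref{eq:admissible} cannot be relaxed by allowing other fields, matrices, or values of $z$.
The next result makes this precise; it is an analog in positive characteristic of the analysis in~\cite{JW}.

\begin{proposition}
\label{prop:sharp}
Let $L'$ be any field of characteristic $p>0$ with an automorphism $\overline{\,\cdot\,}$ of order $2$.
Let $z\in L'$, and let $H$ be an invertible matrix over $L'$ of order $d\geq4$ with $\overline{H_{ij}}H_{ij}=1$ for all $i,j$ and $H^*H=dI$.
If the vectors~\eqref{eq:shape} form a SIC, then $p\equiv3\bmod4$ and \eqref{eq:admissible} holds.
\end{proposition}

\begin{proof}
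After scaling rows and columns by elements of norm $1$, we may assume the first row and column of $H$ consist of ones.
Since $a^2\neq b$, no vector is repeated, and so $z\neq0$.
Put $T=z+\overline z$ and $N=z\overline z$.
Fix $l\neq1$ and write $u_i=H_{il}$.
For $i\neq k$ we have $(x_{i1},x_{kl})=zu_k+\overline zu_i$, so the ratio $w=u_k/u_i$ satisfies
\[
2N+z^2w+\overline z^2w^{-1}=b.
\]
Thus the set $W$ of these ratios has at most two elements, and it is closed under inversion.
Two of $u_2,u_3,u_4\in W$ coincide, so $1\in W$.
Also $W\neq\{1\}$, since $\sum_iu_i=0$ while $d\neq0$ in $L'$.
Hence $p\neq2$ and $W=\{\pm1\}$, and $H$ is a sign matrix.

Substituting $w=\pm1$ gives $z^2+\overline z^2=0$ and $b=2N=T^2$.
Then $z/\overline z$ is a square root of $-1$ that is negated by conjugation.
It does not lie in $\F_p$, and so $p\equiv3\bmod4$.
Next, $(x_{11},x_{21})=d+T$ and $(x_{11},x_{12})=N+T$ both square to $b=T^2$, which forces $d=N=-2T$.
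Now $T^2=2N$ gives $T=-4$, and so $d=8$ in $L'$.
Finally, $(\det H)^2=8^d$ in $\F_p$.
If $d$ is odd, then $2$ is a square modulo $p$, whence $p\equiv7\bmod8$.
\end{proof}

For even $d$, a modular Hadamard matrix of order $d\equiv8\bmod p$ is obtained by doubling $J-2I$ (see~\cite{LS}), but this matrix is highly symmetric.
For odd $d$, existence is already an obstacle.
We remove it by proving Conjecture~5.1 of~\cite{Kuperberg}, with a polynomial threshold.
In Theorem~\ref{thm:hadamard} and Lemmas~\ref{lem:inflate}--\ref{lem:seed}, $p$ is any odd prime.
Matrix identities are read modulo $p$, and the constant in $p^{O(1)}$ is absolute.

\begin{theorem}
\label{thm:hadamard}
There is an absolute constant $C_1$ such that for every odd prime $p$ and every $d\geq p^{C_1}$, a modular Hadamard matrix of order $d$ exists if and only if $d$ is even or a square modulo $p$.
\end{theorem}

The conjecture was known for $p=3,5$ by Lee and Sz\"oll\H{o}si~\cite{LS} and for $p=7,11$ by Kuperberg, who also gave a conditional proof when $p\equiv3\bmod4$ has $2$ as a primitive root; see~\cite{EKLO} for a recent survey.
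We follow Kuperberg's strategy of starting from orders divisible by a power of $2$ and repeatedly attaching one fixed design.
The new point is a way to build that design for every $p$.
For $k=1$, the attaching operation below is an instance of the direct sum in~\cite{LS}; we will need $k=2$ in Section~3.

\begin{lemma}[Inflation]
\label{lem:inflate}
Let $\left[\begin{smallmatrix}T&E\\E'&H'\end{smallmatrix}\right]$ be a modular Hadamard matrix of order $d$, where $T$ is $k\times k$.
Suppose $m\equiv1\bmod p$ and $Y$ is a sign matrix of order $km$ with
\[
Y(I_k\otimes\one)=T\otimes\one,\qquad YY^\top=dI+(TT^\top-dI_k)\otimes J.
\]
Then $\left[\begin{smallmatrix}Y&E\otimes\one\\E'\otimes\one^\top&H'\end{smallmatrix}\right]$ is a modular Hadamard matrix of order $d+k(m-1)$.
\end{lemma}

\begin{proof}
The new order is congruent to $d$.
The new matrix times its transpose has diagonal blocks $YY^\top+EE^\top\otimes J=dI$ and $mE'E'^\top+H'H'^\top=dI$.
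Its upper right block is $(TE'^\top+EH'^\top)\otimes\one=0$.
\end{proof}

The starting orders come from substituting $J$ and $J-2I$ into an orthogonal design of Seberry Wallis~\cite{Seberry}.
We include the short construction of the design.

\begin{lemma}
\label{lem:dyadic}
If $2^t\geq p$, then every positive multiple of $2^t$ is the order of a modular Hadamard matrix.
\end{lemma}

\begin{proof}
We claim that whenever $t\geq0$ and $0\leq u<2^t$, there are skew-symmetric $\{0,\pm1\}$-matrices $P,Q$ of order $2^t$ such that the supports of $I,P,Q$ partition all positions and
\[
P^2=-uI,\qquad Q^2=-(2^t-1-u)I,\qquad PQ=-QP.
\]
For $t=0$, take $P=Q=0$.
The matrices $W=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ and $R=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ anticommute.
Hence, for $\epsilon\in\{0,1\}$, a solution for $(t,u)$ gives the solution $W\otimes P+\epsilon R\otimes I$, $W\otimes Q+(1-\epsilon)R\otimes I$ for $(t+1,2u+\epsilon)$.
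This proves the claim.

Given $v\geq1$, choose $0\leq u<p$ with $4u\equiv2^tv\bmod p$.
The sign matrix $H=P\otimes(J-2I)+(I+Q)\otimes J$ of order $2^tv$ satisfies
\[
HH^\top=uI\otimes\big(4I+(v-4)J\big)+(2^t-u)I\otimes vJ=4uI+(2^tv-4u)I\otimes J=2^tvI.\qedhere
\]
\end{proof}

To reach other orders, we use a second substitution.
Fix $D,v,r\in\F_p$.
Let $B_1,\ldots,B_N$ be square sign matrices whose orders, not necessarily equal, are congruent to $v$, and assume $B_s\one=r\one$ and $B_sB_s^\top=DI+(v-D)J$.
Given a skew-symmetric $N\times N$ matrix $S$ with off-diagonal entries $\pm1$, let $Z=S[B_1,\ldots,B_N]$ have diagonal blocks $B_s$ and off-diagonal blocks $S_{ss'}J$.
Since $rS_{ss'}+rS_{s's}=0$, the blocks of $ZZ^\top$ are
\begin{equation}
\label{eq:substitution}
(ZZ^\top)_{ss}=DI+(Nv-D)J,\qquad (ZZ^\top)_{ss'}=v(SS^\top)_{ss'}J\quad(s\neq s').
\end{equation}
For each prime $q\equiv3\bmod4$, Paley~\cite{Paley} provides two choices of $S$.
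One has order $q$, with $S\one=0$ and $SS^\top=qI-J$.
The other has order $q+1$, with $SS^\top=qI$.
Each auxiliary prime below is chosen from a reduced residue class modulo $4p$ or $p^2$.
By Linnik's theorem~\cite[Chapter~18]{IK}, it may be taken of size $p^{O(1)}$.

\begin{lemma}
\label{lem:seed}
For every $D\in\F_p^\times$, there is a modular Hadamard matrix of order $h\leq p^{O(1)}$ with $h\equiv D\bmod p$, where $h$ is odd if $D$ is a square and $h\equiv2\bmod4$ otherwise.
\end{lemma}

\begin{proof}
\textbf{Case I:} $D$ is a square.
We adapt the classical construction of Hadamard matrices from Latin square graphs (see~\cite{GS}).
Write $D=u^2$ with $0<u<p$, and take a prime $q\equiv u+p\bmod p^2$, so that $q>p$.
Assign signs $\varepsilon_\ell$ to the $q+1$ one-dimensional subspaces $\ell$ of $\F_q^2$ so that their integer sum is $p+1$.
Let $E_\ell$ be the $\{0,1\}$-matrix of the relation $x-y\in\ell$ on $\F_q^2$.
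Modulo $p$, the symmetric matrix $H=\sum_\ell\varepsilon_\ell E_\ell$ is a sign matrix.
We have $E_\ell^2=qE_\ell$, $E_\ell E_{\ell'}=J$ for $\ell\neq\ell'$, and $\sum_\ell E_\ell=qI+J$.
Therefore
\[
H^2=q(qI+J)+\big(1-(q+1)\big)J=q^2I,
\]
and we take $h=q^2$.

\medskip\noindent
\textbf{Case II:} $D$ is not a square.
Put $n=D/4$ and $v=n^2+n+1$ in $\F_p$.
Since $n$ is not a square, both $v=(n+1)^2-n$ and $v-D=(n-1)^2-n$ are nonzero.
Hence there is a prime $q_0\equiv3\bmod4$ with $(q_0+1)v=D$ in $\F_p$.
Let $S$ be Paley's matrix of order $q_0+1$.

If $A$ is the incidence matrix of the projective plane over $\F_q$ for a prime $q\equiv n\bmod p$, then $B=J-2A$ satisfies $B\one=(v-2n-2)\one$ and $BB^\top=DI+(v-D)J$.
Its order $q^2+q+1$ is $1\bmod4$ if $q\equiv3\bmod4$, and it is $3\bmod4$ if $q\equiv1\bmod4$.
Substitute $q_0$ matrices of the first kind and one of the second kind into $S$.
By~\eqref{eq:substitution}, the result is modular Hadamard, and its order is congruent to $q_0+3\equiv2\bmod4$.
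\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
Necessity follows from $(\det H)^2=d^d$, as observed in~\cite{LS}.
For sufficiency, let $D\in\F_p$ be the residue of $d$.
If $D=0$, take $J$.
Otherwise, let $t\geq2$ be minimal with $2^t\geq p$.
Lemma~\ref{lem:dyadic} gives a modular Hadamard matrix $F$ of order $f\leq2^tp$ with $4\mid f$ and $f\equiv D\bmod p$.
We will construct a sign matrix $Y$ of order $m\leq p^{O(1)}$ such that
\begin{equation}
\label{eq:gadget}
m\equiv1\bmod p,\qquad Y\one=\one,\qquad YY^\top=DI+(1-D)J,
\end{equation}
where $m-1$ is odd if $D$ is a square and $m-1\equiv2\bmod4$ otherwise.

If $D=1$, put $Y_{(i,j),(k,l)}=F_{ij}F_{il}F_{kj}F_{kl}$, so that $m=f^2$ is even.
Up to negating and permuting rows and columns, $Y$ is $F\otimes F^\top$, and so $YY^\top=I$.
Its row sums are $F_{ij}(FF^\top F)_{ij}=1$.

Now suppose $D\neq1$.
Given a modular Hadamard matrix of order congruent to $D$, normalize its first row and column to ones, delete them, and negate what remains.
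The resulting \textit{core} $B$ satisfies $B\one=\one$ and $BB^\top=DI-J$, so~\eqref{eq:substitution} applies with $v=D-1$.
Choose a prime $q\equiv3\bmod4$ with $q(D-1)=1$ in $\F_p$.
Form $Y$ by substituting into Paley's matrix of order $q$, using $q-1$ cores of $F$ and one core of the matrix from Lemma~\ref{lem:seed}.
Then~\eqref{eq:substitution} and $S\one=0$ give~\eqref{eq:gadget}, and
\[
m-1=(q-1)(f-1)+h-2\equiv h\bmod4.
\]

In either case, the hypothesis on $d$ lets us choose $0\leq j<2^t$ so that $2^t$ divides $d-j(m-1)$.
This number is positive if $C_1$ is large, so it is the order of a modular Hadamard matrix by Lemma~\ref{lem:dyadic}.
Apply Lemma~\ref{lem:inflate} $j$ times with $T=[1]$, each time negating the first row beforehand if necessary.
The result has order $d$.
\end{proof}

In particular, Corollary~10 of~\cite{IM} is now unconditional.
Theorem~\ref{thm:main} gives more.

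\begin{corollary}
For all but $O(x/(\log x)^{1/4})$ positive integers $d\leq x$, there is a prime $p$ such that $\F_{p^2}^d$ contains a totally asymmetric SIC.
\end{corollary}

\begin{proof}
Let $\mathcal P$ be the set of primes $p\equiv7\bmod8$ with $p\leq x^{1/(2C)}$.
Theorem~\ref{thm:main} applies to every $d\geq\sqrt x$ for which $d-8$ is divisible by a member of $\mathcal P$.
By the upper bound sieve~\cite[Chapter~6]{IK}, the number of $d\leq x$ with no such divisor is $O(x\prod_{p\in\mathcal P}(1-1/p))$.
This product is $O((\log x)^{-1/4})$ by~\cite{Williams}.
\end{proof}

\section{Equivalence and asymmetry}

To prove Theorem~\ref{thm:main}, we first find a condition under which all symmetries of $x(H)$ are visible in $H$.
We then build asymmetric matrices that satisfy it.
We use the terminology of~\cite{IM}.

\begin{definition}
\label{def:equiv}
\begin{itemize}
\item[(a)]
A pair of permutations $(\pi,\sigma)$ is a \textbf{weak equivalence} from a square sign matrix $H$ to $H'$ if $H'_{\pi(i)\sigma(j)}=\varepsilon_i\varepsilon'_jH_{ij}$ for some signs $\varepsilon_i,\varepsilon_j'$.
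A permutation $\pi$ is a \textbf{strong equivalence} if this holds with $\sigma=\pi$ and $\varepsilon'=\varepsilon$.
\item[(b)]
A permutation $\pi$ is a \textbf{weak equivalence} from a SIC $\{x_i\}$ to $\{x_i'\}$ if $x'_{\pi(i)}=c_i(Ux_i)^\gamma$, where $U$ is a linear isometry, $\overline{c_i}c_i$ is independent of $i$, and $\gamma$ is an automorphism of $L$ that commutes with conjugation.
It is a \textbf{strong equivalence} if $\gamma$ can be taken to be trivial.
\end{itemize}
In both settings, $\Aut_w$ and $\Aut_s$ denote the groups of weak and strong self-equivalences.
\end{definition}

For a $d\times d$ sign matrix $H$, define $\tilde H_{(i,j),(k,l)}=H_{kj}H_{il}$.
Define permutations of $[d]^2$ by $\iota(\pi,\sigma)(i,j)=(\pi(i),\sigma(j))$ and $\tau(i,j)=(j,i)$.

\begin{proposition}[Theorem~15 in~\cite{IM}]
\label{prop:sandwich}
For $H$ and $H'$ as in Proposition~\ref{prop:IM}, every weak equivalence from $x(H)$ to $x(H')$ is a strong equivalence from $\tilde H$ to $\tilde H'$.
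Furthermore,
\[
\iota(\Aut_w(H))\leq\Aut_s(x(H))\leq\Aut_w(x(H))\leq\Aut_s(\tilde H).
\]
\end{proposition}

Let $H$ be a sign matrix of order $d\geq2$ in which no two rows, and no two columns, agree up to sign.
Writing $r_i^\top$ for its rows, put
\[
\nu_H(i,k)=\#\{(i',k'):r_{i'}\circ r_{k'}=\pm r_i\circ r_k\},\qquad \nu(H)=\max_{i\neq k}\nu_H(i,k).
\]
These numbers are preserved by weak equivalence.
We have $\nu_H(i,i)=d$ and $2\leq\nu_H(i,k)\leq d$.
Moreover, $\nu(H)=2$ exactly when $H$ has no \textit{closed quadruple}~\cite{Orrick}, that is, no four distinct rows with product $\pm\one$.
We call $H$ \textbf{lean} if
\[
\nu(H)\,\nu(H^\top)<2d.
\]
This forces $d\geq3$.
For lean matrices, the two outer inclusions in Proposition~\ref{prop:sandwich} are equalities.

\begin{theorem}
\label{thm:lean}
Let $H$ and $H'$ be lean matrices of order $d$.
\begin{itemize}
\item[(a)]
The strong equivalences from $\tilde H$ to $\tilde H'$ are precisely the maps $\iota(\pi,\sigma)$ with $(\pi,\sigma)$ a weak equivalence from $H$ to $H'$, together with the maps $\iota(\pi,\sigma)\tau$ with $(\pi,\sigma)$ a weak equivalence from $H^\top$ to $H'$.
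\item[(b)]
If $H$ is as in Proposition~\ref{prop:IM}, then $\Aut_s(x(H))=\iota(\Aut_w(H))$ and $\Aut_w(x(H))=\Aut_s(\tilde H)$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), the definition of $\tilde H$ shows that $\tau$ is a strong equivalence from $\tilde H$ to $\widetilde{H^\top}$.
It also shows that a weak equivalence $(\pi,\sigma)$ gives a strong equivalence $\iota(\pi,\sigma)$ with signs $\varepsilon_i\varepsilon'_j$.
So the listed maps are strong equivalences.

Conversely, row $(i,j)$ of $\tilde H$ is $h_j\otimes r_i$.
A tensor product of sign vectors determines its factors up to sign, and so
\[
\nu_{\tilde H}\big((i,j),(k,l)\big)=\nu_H(i,k)\,\nu_{H^\top}(j,l).
\]
Since $H$ is lean, this is at least $2d$ if and only if $i=k$ or $j=l$.
The same holds for $H'$.
A strong equivalence therefore preserves the relation of sharing a row or column of the grid $[d]^2$.
The maximal cliques of this relation are the rows and columns, and two of them are disjoint exactly when they are parallel.
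Hence the equivalence has the form $\iota(\pi,\sigma)$ or $\iota(\pi,\sigma)\tau$.
Replacing $H$ by $H^\top$ if necessary, assume the former.
Put $Z_{ij}=H'_{\pi(i)\sigma(j)}H_{ij}$.
Then $Z_{kj}Z_{il}=\varepsilon_{ij}\varepsilon_{kl}$ for some signs $\varepsilon_{ij}$.
The cases $i=k$ and $j=l$ show that $Z_{ij}\varepsilon_{ij}$ is constant, so $Z_{kj}Z_{il}=Z_{ij}Z_{kl}$.
Thus $Z$ has rank $1$, and $(\pi,\sigma)$ is a weak equivalence.

For (b), by (a) and Proposition~\ref{prop:sandwich}, it suffices to consider $\theta=\iota(\pi,\sigma)\tau$, where $H_{\pi(j)\sigma(i)}=\varepsilon_j\varepsilon_i'H_{ij}$.
We must show that $\theta$ is a weak automorphism of $x(H)$ but not a strong one.
Since $z\overline z=8=d$ in $K$, the matrix $U=z^{-1}H^\top$ is an isometry, and $Ux_{ij}=\overline ze_j+H_{ij}r_i$.
Defining $V$ by $Ve_j=\varepsilon_je_{\pi(j)}$, we obtain
\[
x_{\theta(i,j)}=\varepsilon_i'V(r_i+zH_{ij}e_j)=\varepsilon_i'H_{ij}\overline{VUx_{ij}}.
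\]
So $\theta$ is a weak automorphism, and it conjugates each triple product $\Delta=(x,x')(x',x'')(x'',x)$ of SIC vectors.
A strong automorphism multiplies all triple products by one constant $\lambda$.
If $\theta$ were strong, we would therefore have $\overline\Delta=\lambda\Delta$ for all triples.
The triple $x_{11},x_{21},x_{31}$ has $\Delta=(d+z+\overline z)^3=64$, so $\lambda=1$.
But $H$ has rank greater than $1$, so $H_{ij}H_{il}H_{kj}H_{kl}=-1$ for some indices.
The triple $x_{ij},x_{kj},x_{kl}$ then has
\[
\Delta=\pm(d+z+\overline z)(z+\overline z+z\overline z)(z-\overline z)=\pm64\mathrm{i}\neq\overline\Delta.\qedhere
\]
\end{proof}

Our asymmetry comes from the following lemma.
Its proof follows the counting argument of Erd\H{o}s and R\'enyi~\cite{ER}, applied in a probability space where orthogonality modulo $p$ is automatic.
The \textit{weight} of a vector is its number of nonzero entries.

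\begin{lemma}
\label{lem:random}
There is an absolute constant $C_2$ such that the following holds.
Put $\kappa=100p$, let $n\geq p^{C_2}$, and let $n_1,n_2$ be integers in $[n,2n]$.
Then at least $2^{n^2/\kappa^6-1}$ matrices $M\in\{0,1\}^{n_1\times n_2}$ have these properties:
\begin{itemize}
\item[(i)] $M\one$, $M^\top\one$, $MM^\top$, and $M^\top M$ vanish modulo $p$;
\item[(ii)] every row and column has weight between $1$ and $n/100$;
\item[(iii)] modulo $2$, every sum of rows or of columns is zero or has weight greater than $4$;
\item[(iv)] if $\pi,\sigma$ are permutations with $M_{\pi(x)\sigma(y)}=M_{xy}$ for all $x,y$, then both are trivial.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $n\geq\kappa^6$.
Partition the row indices, and separately the column indices, into \textit{groups} of size $\kappa^3$ or $\kappa^3-1$.
Identify each group with $[\kappa]^3$ or $[\kappa]^3\setminus\{(\kappa,\kappa,\kappa)\}$.
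A \textit{slice} of a group is a set $\{\xi\in[\kappa]^3:\xi_j=u\}$ that is contained in the group.
A group has at most $3\kappa$ slices.
They cover its points and separate any two of them, and the intersection of two slices has size $0$, $\kappa$, or $\kappa^2$.

The groups cut $M$ into at least $n^2/\kappa^6$ blocks, which we choose independently.
With probability $1/2$ a block is zero.
Otherwise it is the indicator of $X\times X'$, where $X$ and $X'$ are independent uniformly random slices of its row and column groups.

Property (i) always holds, since $p\mid\kappa$.
Every row and column has weight at most $2n\kappa^2/(\kappa^3-1)\leq n/100$.
Modulo $2$, a sum of rows or columns restricts on each group to a function $f_1(\xi_1)+f_2(\xi_2)+f_3(\xi_3)$, which vanishes at the deleted point if there is one.
If this function is nonzero, then it is constant or some $f_j$ is nonconstant.
Either way its weight is at least $\kappa^2$, which proves (iii).

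Each entry equals $1$ with probability at least $1/(18\kappa^2)$, and each row or column meets at least $n/\kappa^3$ blocks.
So the probability of a zero row or column is at most $4n\exp(-n/(18\kappa^5))$.

For (iv), we first note that any two distinct positions hold different entries with probability at least $1/(36\kappa^2)$.
If they lie in different blocks, ask for the first entry to be $1$ and the second block to be zero.
If they lie in the same block, some product of slices contains exactly one of them.
Now fix $(\pi,\sigma)$, and let $k\geq1$ be the larger of the numbers of points moved by $\pi$ and by $\sigma$.
At least $kn$ positions $(x,y)$ are moved, and each gives an event $M_{\pi(x)\sigma(y)}=M_{xy}$.
Each event involves at most two blocks, and each block is involved in at most $2\kappa^6$ events.
We may therefore greedily select at least $kn/(4\kappa^6)$ events that involve disjoint sets of blocks.
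These are independent, so $(\pi,\sigma)$ preserves $M$ with probability at most $\exp(-kn/(144\kappa^8))$.
There are at most $(2n)^{2k}$ pairs with a given $k$, and so (iv) fails with probability at most
\[
\sum_{k\geq1}\Big(4n^2\exp\big(-n/(144\kappa^8)\big)\Big)^k.
\]
For large $C_2$, all four properties hold with probability at least $1/2$.
No single matrix has probability greater than $2^{-n^2/\kappa^6}$, and the count follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the \textit{distance} between sign vectors $u$ and $v$, we mean the smaller of the Hamming distances from $u$ to $v$ and to $-v$.
Weak equivalences preserve distances between rows and between columns.

\medskip\noindent
\textbf{Step I:} A small starting matrix.
If $d$ is odd, then $2$ is a square modulo $p$ by~\eqref{eq:admissible}.
So in all cases, Theorem~\ref{thm:hadamard} gives a modular Hadamard matrix $F$ whose order $f$ satisfies $f\equiv2\bmod p$, $f\equiv d\bmod2$, and $7\leq f\leq p^{O(1)}$.
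Then $G=F\otimes(J-2I_{p+4})$ is modular Hadamard of order $g=f(p+4)\equiv d\bmod2p$.
Both factors are invertible, so distinct rows of either factor have distance at least $1$.
It follows that distinct rows of $G$ have distance at least $\min(f,p+4)\geq7$, and likewise for columns.

Put $t=\lfloor g/2\rfloor$, and arrange the rows of $G$ in $t$ consecutive pairs, with one row left over if $g$ is odd.
We do this so that
\begin{equation}
\label{eq:pairs}
\text{the products of the first pair and of the second pair do not agree up to sign.}
\end{equation}
This is possible because, given three rows, at most one choice of a fourth is excluded.
Since $\det G\neq0$, the Laplace expansion along these pairs has a nonzero term.
After permuting columns, the diagonal $2\times2$ blocks $T_1,\ldots,T_t$ of $G$ are therefore invertible.
Being sign matrices, they satisfy $T_\alpha T_\alpha^\top=2I$.

\medskip\noindent
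\textbf{Step II:} Inflation to order $d$.
Put $n=d/(6t)$.
By taking $C$ large, we may assume $n$ exceeds any fixed power of $p$.
Choose distinct integers $n_{\alpha s}\in[n,2n]$, for $\alpha\in[t]$ and $s\in[2]$, such that
\[
n_{\alpha1}\equiv-1\bmod p,\qquad n_{\alpha2}\equiv2\bmod p,\qquad\sum_{\alpha,s}n_{\alpha s}=\lfloor d/2\rfloor.
\]
To do so, choose all but the last below the required average, which is within $1$ of $3n/2$, and within $2tp$ of that average.
The last then exceeds the average by at most $4t^2p$.
It has the correct residue because $\lfloor d/2\rfloor\equiv t\bmod p$.

For each $\alpha$, take an $n_{\alpha1}\times n_{\alpha2}$ matrix $M_\alpha$ from Lemma~\ref{lem:random}.
For $M=M_\alpha$, and for the zero matrix $M$ of the same size, put
\[
A(M)=\begin{bmatrix}I&M\\M^\top&J-I\end{bmatrix},\qquad B(M)=2A(M)-J.
\]
These symmetric matrices have order $n_{\alpha1}+n_{\alpha2}\equiv1\bmod p$.
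By (i) and $n_{\alpha2}\equiv2$, we have $A(M)\one=\one$ and $A(M)^2=I$ modulo $p$.
Hence $B(M)\one=\one$ and $B(M)^2=4I-3J$.
The sign matrix
\[
Y_\alpha=(T_\alpha\otimes I)\begin{bmatrix}B(M_\alpha)&0\\0&B(0)\end{bmatrix}
\]
then satisfies $Y_\alpha(I_2\otimes\one)=T_\alpha\otimes\one$ and $Y_\alpha Y_\alpha^\top=8I-6I_2\otimes J$.
Apply Lemma~\ref{lem:inflate} to replace each $T_\alpha$ in turn by $Y_\alpha$.
The result is a modular Hadamard matrix $H$ of order $d$.

Apart from a possible leftover row, the rows of $H$ are indexed by $(\alpha,a,s,x)$ with $a,s\in[2]$ and $x\in[n_{\alpha s}]$.
The \textit{parent} of this row is the $a$th row of $G$ through $T_\alpha$.
Columns are indexed by $(\alpha,b,s,y)$ in the same way.
A \textit{class} of rows or columns is obtained by fixing the first three coordinates.
A leftover row or column forms a class by itself, and its parent is the leftover row or column of $G$.
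Outside the blocks $Y_\alpha$, each entry of $H$ equals the entry of $G$ at its parents.

Let $H^\flat$ be obtained from $H$ by replacing every $B(M_\alpha)$ and $B(0)$ by $\left[\begin{smallmatrix}-J&-J\\-J&J\end{smallmatrix}\right]$.
Then $H^\flat$ is constant on the product of any row class and column class.
Let $\Phi$ be the $\{0,1\}$-matrix that marks where $H$ and $H^\flat$ differ.
It vanishes outside the blocks $Y_\alpha$, and on the block $Y_\alpha$ it equals
\begin{equation}
\label{eq:Phi}
\begin{bmatrix}I+\hat M_\alpha&I\\I+\hat M_\alpha&I\end{bmatrix},\qquad\text{where }\hat M_\alpha=\begin{bmatrix}0&M_\alpha\\M_\alpha^\top&0\end{bmatrix}.
\end{equation}
By (ii), every row and column of $\Phi$ has weight at most $2+n/50\leq n/40$.

\medskip\noindent
\textbf{Step III:} $\Aut_w(H)$ is trivial.
We first show that rows of $H^\flat$ in different classes have distance at least $n$.
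Two such rows with the same parent, say through $T_\alpha$, agree on the column class $(\alpha,1,1)$ and disagree on $(\alpha,1,2)$.
If the parents differ, then they agree in at least $7$ columns of $G$ and disagree in at least $7$.
Discard the leftover column and the at most four columns through blocks $T_\alpha$ that meet the two parents.
An agreement and a disagreement survive, and each is copied at least $n$ times in $H^\flat$.
The same argument applies to columns.

In $H$, two rows or columns thus have distance at most $n/20$ if they share a class, and at least $19n/20$ otherwise.
So any $(\pi,\sigma)\in\Aut_w(H)$ maps classes to classes.
Since the sizes $n_{\alpha s}$ are distinct, it preserves the coordinates $\alpha$ and $s$, and it fixes the leftovers.

It also preserves $\Phi$.
Indeed, fix a row $i$ and a column $j$ that are not leftovers, and let $k$ and $l$ range over their respective classes.
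The product
\[
H_{ij}H_{il}H_{kj}H_{kl}=(-1)^{\Phi_{ij}+\Phi_{il}+\Phi_{kj}+\Phi_{kl}}
\]
is invariant under $(\pi,\sigma)$.
It equals $(-1)^{\Phi_{ij}}$ for all but at most a fraction $3/40$ of the pairs $(k,l)$, so its majority value determines $\Phi_{ij}$.

Now consider~\eqref{eq:Phi}.
Columns with $b=2$ have weight $2$, while those with $b=1$ have larger weight by (ii).
Hence $\sigma$ preserves each column class.
Fix $\alpha$, and say $\sigma$ acts on the class $(\alpha,2,s)$ by $\rho_s$.
Column $(\alpha,2,s,y)$ of $\Phi$ is supported on the two rows $(\alpha,a,s,y)$, so $\pi$ acts on their last coordinate by $\rho_s$ as well.
Among rows with the same $\alpha$ and $s$, column $(\alpha,1,s,y)$ has that same support.
So $\sigma$ also acts on $(\alpha,1,s)$ by $\rho_s$.
The submatrix of $\Phi$ on row class $(\alpha,a,1)$ and column class $(\alpha,1,2)$ is $M_\alpha$ for both values of $a$.
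Thus $(\rho_1,\rho_2)$ preserves $M_\alpha$, and it is trivial by (iv).

We conclude that $\sigma$ is trivial and that $\pi$ changes at most the coordinate $a$.
In particular, $r_{\pi(i)}=\pm w\circ r_i$ for all $i$ and one sign vector $w$.
If $\pi$ fixes no row, then for every $\alpha$, the product of rows $(\alpha,1,s,x)$ and $(\alpha,2,s,x)$ is $\pm w$.
By the form of $Y_\alpha$, this is the product of their two parents, with entries repeated, which contradicts~\eqref{eq:pairs}.
So $\pi$ fixes a row.
Then $w=\pm\one$, and $\pi$ is trivial because $H$ is invertible.

\medskip\noindent
\textbf{Step IV:} $2=\nu(H^\top)<\nu(H)<d$.
The product of rows $(1,1,s,x)$ and $(1,2,s,x)$ does not depend on $(s,x)$, so $\nu(H)>2$.
If $\nu_H(i,k)=d$ with $i\neq k$, then multiplication by $r_i\circ r_k$ permutes the rows of $H$ nontrivially up to sign.
This contradicts Step~III, so $\nu(H)<d$.

Suppose four distinct columns of $H$ have product $\pm\one$.
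Modulo $2$, the sum of the corresponding columns of $\Phi$ is constant on each row class.
It has weight at most $n/10$ and vanishes on the leftover row, so it is zero.
Choose $\alpha$ so that at least one of the four columns passes through $Y_\alpha$.
Let $u$ and $u'$ be the indicator vectors of those that do so with $b=1$ and $b=2$, respectively.
By~\eqref{eq:Phi}, $\hat M_\alpha u=u+u'$ modulo $2$.
The right side has weight at most $4$, so both sides vanish by (iii).
Thus $u=u'$ has weight $1$ or $2$, and $\hat M_\alpha u=0$.
Then $M_\alpha$ has a zero row or column, or two equal rows or columns, contrary to (ii) and (iv).
Hence $\nu(H^\top)=2$.

\medskip\noindent
\textbf{Step V:} Conclusion.
By Step~IV, $H$ is lean and is not weakly equivalent to $H^\top$.
By Step~III and Theorem~\ref{thm:lean}(a), $\Aut_s(\tilde H)$ is trivial.
Propositions~\ref{prop:IM} and~\ref{prop:sandwich} now show that $x(H)$ is a totally asymmetric $(12,16,96)$-SIC.

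Varying $M_1$ gives at least $2^{n^2/\kappa^6-1}$ distinct matrices $H$.
By Step~IV, none of them is weakly equivalent to the transpose of another.
By Proposition~\ref{prop:sandwich} and Theorem~\ref{thm:lean}(a), two of them can give weakly equivalent SICs only if they are themselves weakly equivalent.
A weak equivalence class contains at most $(2^dd!)^2\leq(2d)^{2d}$ matrices.
The base-$2$ logarithm of the number of inequivalent SICs is therefore at least
\[
\frac{d^2}{36t^2\kappa^6}-1-2d\log_2(2d).
\]
Since $36t^2\kappa^6\leq p^{O(1)}$ and $d\geq p^C$, this is at least $d^2/p^C$ when $C$ is large enough.
\end{proof}

As these matrices have trivial $\Aut_s(\tilde H)$, both assertions of Conjecture~24 in~\cite{IM} hold.

\section{Examples and discussion}

We first illustrate the two ingredients of Theorem~\ref{thm:main} separately.

\begin{example}
Take $p=23$, so that $59^2\equiv8\bmod p$.
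Assign $+1$ to $42$ of the one-dimensional subspaces of $\F_{59}^2$, and $-1$ to the other $18$.
The calculation in Case~I of Lemma~\ref{lem:seed} gives a modular Hadamard matrix of order $3481$, and hence a SIC of this odd dimension over $\F_{23^2}$.
\end{example}

\begin{example}
A real Hadamard matrix of order $d>4$ can have a closed quadruple only if $8\mid d$ (see~\cite{Orrick}).
Indeed, after normalization such a quadruple splits the columns into four sets of size $d/4$, and any fifth row sums to zero on each set.
So every real Hadamard matrix of order $d\equiv4\bmod8$ with $d>4$ is lean.
Theorem~\ref{thm:lean} thus accounts for the equalities of groups found by computer for $d=20$ in~\cite{IM}.
The Hadamard matrix of order $8$ is not lean, and for Hoggar's lines all three inclusions of Proposition~\ref{prop:sandwich} are strict~\cite[Example~19]{IM}.
\end{example}

Next, let $q\equiv3\bmod4$ be a prime power, and let $\chi$ be the quadratic character of $\F_q$.
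Represent the points of the projective line by $\hat x=(x,1)$ and $\hat\infty=(1,0)$.
The Paley~I Hadamard matrix is $H=I+S$, where $S_{xy}=\chi(\det(\hat x,\hat y))$.
The following settles Conjecture~22 in~\cite{IM}.
The inclusion of $\mathrm{P\Gamma L}(2,q)$ in part (a) was announced there without proof.

\begin{corollary}
Let $H$ be the Paley~I matrix of order $d=q+1$, where $q>11$.
\begin{itemize}
\item[(a)]
$\Aut_s(\tilde H)\cong\mathrm{P\Gamma L}(2,q)$, and its orbits are the diagonal and the complement of the diagonal.
\item[(b)]
If $d\equiv8\bmod p$, then $\Aut_s(x(H))=\iota(\Aut_w(H))$ and $\Aut_w(x(H))=\Aut_s(\tilde H)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $g\in\mathrm{P\Gamma L}(2,q)$ be represented by a semilinear map with matrix $A$ that sends $\hat x$ to $\lambda_x\widehat{gx}$.
Then
\[
S_{gx,gy}=\chi(\det A)\chi(\lambda_x)\chi(\lambda_y)S_{xy}.
\]
Thus $(g,g)$ is a weak automorphism of $H$ if $\chi(\det A)=1$, that is, if $g\in\mathrm{P\Sigma L}(2,q)$.
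Otherwise it is a weak equivalence from $H^\top=I-S$ to $H$.
Kantor~\cite{Kantor} showed that $\Aut_w(H)\cong\mathrm{P\Sigma L}(2,q)$ for $q>11$, so by counting there are no other equivalences of either kind.

Suppose $H$ has a closed quadruple.
By transitivity, we may assume its rows are indexed by $\infty,x_1,x_2,x_3$.
Then $\chi((x_1-y)(x_2-y)(x_3-y))$ takes the same value at all $q-3$ points $y\in\F_q$ where it is nonzero.
Hasse's bound~\cite[Chapter~11]{IK} gives $q-3\leq2\sqrt q$, which is false for $q>9$.
Hence $\nu(H)=2$.
Since $H^\top$ is weakly equivalent to $H$, it follows that $H$ is lean, and Theorem~\ref{thm:lean} gives (b).

The same theorem shows that $\Aut_s(\tilde H)$ consists of the maps $\iota(g,g)$ for $g\in\mathrm{P\Sigma L}(2,q)$ and $\iota(g,g)\tau$ for the remaining $g\in\mathrm{P\Gamma L}(2,q)$.
Since $\tau$ commutes with each $\iota(g,g)$, this group is isomorphic to $\mathrm{P\Gamma L}(2,q)$.
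It preserves the diagonal, and its orbits are as stated because $\mathrm{PSL}(2,q)$ is doubly transitive.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} determine the large dimensions in which SICs of the shape~\eqref{eq:shape} exist over $L$.
We have not optimized $C$, and our results do not address asymmetry over $\mathbb{C}$.
They also leave open the following questions, for which Proposition~\ref{prop:sharp} shows that a different shape is required.

\begin{problem}
Is there a finite field of characteristic $p$ that admits SICs in infinitely many dimensions $d$ with
\begin{itemize}
\item[(a)] $d$ odd and $p\equiv3\bmod8$?
\item[(b)] $p=2$ or $p\equiv1\bmod4$?
\item[(c)] $d\not\equiv8\bmod p$?
\end{itemize}
\end{problem}

\end{document}
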